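\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}

\newcommand{\del}{\partial}
\newcommand{\N}{\nabla}
\newcommand{\gD}{\Delta}
\newcommand{\LL}{\mathcal L}
\newcommand{\WW}{\mathcal W}
\newcommand{\EE}{\mathcal E}
\newcommand{\tf}{\mathring{\nabla}^2}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ca}{Ca}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Convergence of the $L^2$ flow on surfaces]{Convergence of the $L^2$ curvature flow on surfaces with arbitrary initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the volume normalized $L^2$ curvature flow carries every metric on a closed surface to one of constant curvature, as Streets predicted, and we find the optimal exponential rate. The proof rests on an explicit monotone quantity. When the Euler characteristic is nonzero, this quantity obeys an exponential decay estimate whose constant is independent of the genus and the conformal class.
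\end{abstract}


\maketitle

\section{Introduction}

This paper determines the long time behavior of the $L^2$ curvature flow in dimension two. Throughout, $M$ is a closed connected surface, orientable or not, with Euler characteristic $\chi$. A smooth metric $g$ on $M$ has Gauss curvature $K$, scalar curvature $s = 2K$, and energies
\begin{align*}
\mathcal F(g) = \int_M s^2 dV, \qquad \EE(g) = \Vol(g) \mathcal F(g).
\end{align*}
With the conventions of \cite{Streets}, the negative gradient flow of $\mathcal F$ is
\begin{align} \label{flow}
\del_t g = \gD s\, g - \N^2 s + \tfrac14 s^2 g,
\end{align}
and its volume normalization is
\begin{align} \label{vnflow}
\del_t g = \gD s\, g - \N^2 s + \tfrac14 s^2 g - \frac{\mathcal F(g)}{4 \Vol(g)} g.
\end{align}
Streets \cite{Streets} showed that both flows exist for all time, and that (\ref{vnflow}) converges exponentially to a constant curvature metric provided
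\begin{align*}
\EE(g_0) < 16 \pi^2 \left( |\chi| + 1 \right)^2.
\end{align*}
He predicted that this hypothesis is unnecessary, and pointed to the missing ingredient: a monotone quantity of the kind available for the Calabi flow, whose convergence on surfaces is due to Chru\'sciel \cite{Chrusciel}, with later proofs by Chen \cite{Chen} and Struwe \cite{Struwe}. Subsequent work on the $L^2$ flow, such as \cite{StreetsLTB, StreetsCollapse}, treats smoothing estimates and higher dimensions, and we know of no weakening of the energy hypothesis on surfaces. Here we construct the monotone quantity and remove the hypothesis.

After a rescaling of space and time we may assume that $\Vol(g) = 1$, and we do so unless otherwise stated. Put
\begin{align*}
k = 2 \pi \chi, \qquad a = \|K\|_{L^2} = \tfrac12 \sqrt{\EE}, \qquad \Ca(g) = \int_M (K - k)^2 dV = a^2 - k^2.
\end{align*}
By uniformization $g = e^{2u} h$, where $h$ has unit volume and curvature $k$. The \emph{Liouville energy} of $g$ is
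\begin{align*}
\LL(g) = \int_M \left( \tfrac12 |\N u|_h^2 + k u \right) dV_h.
\end{align*}
The metric $h$ is unique except on $S^2$, where $\LL$ does not depend on its choice \cite{Onofri}. Our monotone quantity is
\begin{align*}
\WW(g) = \LL(g) + 80 \left( a - |k| \right).
\end{align*}

\begin{thm} \label{monotone}
The functional $\WW$ is nonnegative and vanishes exactly at the metrics of constant curvature. If $g(t)$ is a unit volume solution to (\ref{vnflow}), then whenever $g(t)$ is not flat,
\begin{align*}
\frac{d}{dt} \WW \leq - \frac{1}{280} a^2 \left( a - |k| \right) \leq - \frac{1}{560} \Ca^{3/2}.
\end{align*}
In particular $\Ca(g(t))^{3/2} \leq 560\, \WW(g_0)/t$.
\end{thm}

To state the main result, let $\mu$ be the least eigenvalue of $-\gD_h$ which is greater than $\max\{0, 2k\}$, and set
\begin{align*}
\omega = (\mu - k)(\mu - 2k).
\end{align*}
This positive number depends only on the conformal class. It equals $20 k^2$ if $\chi > 0$, and exceeds $2k^2$ if $\chi < 0$.

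\begin{thm} \label{convergence}
Let $g_0$ be any unit volume metric on $M$, and let $g(t)$ be the solution to (\ref{vnflow}) starting at $g_0$. There is a constant curvature metric $g_\infty$ such that
\begin{align*}
\| g(t) - g_\infty \|_{C^j} \leq C_j e^{-\omega t} \qquad \text{for all } j \geq 0,\ t \geq 0.
\end{align*}
The rate is optimal: every conformal class contains initial metrics for which $\Ca(g(t))^{1/2} \geq c e^{-\omega t}$ for all $t$, with $c > 0$.
\end{thm}

This also describes the unnormalized flow. If $g(\tau)$ is a unit volume solution to (\ref{vnflow}), then $A g(\tau)$ solves (\ref{flow}) in the time variable $t$, where $dA = a^2 A\, d\tau$ and $dt = A^2 d\tau$. By Theorem \ref{convergence}, $A e^{-k^2 \tau}$ has a positive limit. Hence every solution to (\ref{flow}) converges exponentially to a flat metric if $\chi = 0$, and after division by $\sqrt t$ converges to a metric of curvature $\pm 1/\sqrt 2$ if $\chi \neq 0$.

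The constants $C_j$ above depend on the solution. When $\chi \neq 0$ there is also an estimate which is uniform over all surfaces and all conformal classes.

\begin{thm} \label{uniform}
There is an absolute constant $c > 0$ such that every unit volume solution to (\ref{vnflow}) with $\chi \neq 0$ satisfies
\begin{align*}
\frac{d}{dt} \WW \leq - c \chi^2 \min \{ \WW, 1 \}, \qquad \WW(g(t)) \leq \exp \left( \WW(g_0) - c \chi^2 t \right).
\end{align*}
\end{thm}

By the last assertion of Theorem \ref{convergence}, the factor $\chi^2$ is of the right order, since $\omega \to 2k^2$ when a separating geodesic is pinched. For the same reason no uniform exponential rate exists on tori, where $\omega = \mu^2$ can be arbitrarily small. Finally, Theorems \ref{monotone} and \ref{uniform} allow a delay proportional to $\WW(g_0)$ before the curvature becomes nearly constant. This delay really occurs, and it cannot be bounded in terms of $\EE(g_0)$.

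\begin{thm} \label{waiting}
There are a constant $c > 0$ and unit volume metrics $g_j$ on $S^2$, with uniformly bounded curvature and $\WW(g_j) \to \infty$, such that the solution to (\ref{vnflow}) starting at $g_j$ has $\Ca > 1$ for $0 \leq t \leq c \WW(g_j)$.
\end{thm}

The idea is that, up to diffeomorphisms, the velocity of (\ref{vnflow}) is the sum of a Calabi flow term and a term whose $L^2$ norm is controlled by the decrease of $\EE$. The first term lowers $\LL$, a fact used for the Calabi flow in \cite{Chen, Struwe}. The second may raise $\LL$, and we bound its effect by an inequality valid on every closed surface, Proposition \ref{sign}. No bubbling analysis is needed.

\section{Proof of Theorem \ref{monotone}}

We use the conformal gauge of \cite{Streets}. Set
\begin{align*}
w = \gD K + K^2 - a^2, \qquad N = \int_M |\N K|^2 dV,
\end{align*}
and note that $\int_M w\, dV = 0$. Equation (\ref{vnflow}) reads $\del_t g = (\gD K + w) g - 2 \N^2 K$. The last term is a Lie derivative, so the solutions to (\ref{vnflow}) are exactly the metrics $\phi_t^* g(t)$, where
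\begin{align} \label{conformal}
\del_t g = (\gD K + w) g, \qquad \del_t \phi_t = - (\N K) \circ \phi_t, \qquad \phi_0 = \mathrm{id}.
\end{align}
All our functionals are diffeomorphism invariant, so from now on $g(t) = e^{2u} h$ denotes a solution to (\ref{conformal}). Up to a rescaling which removes the nonlocal term, this is a strictly parabolic quasilinear equation for $u$. It has a unique maximal smooth solution, which continues as long as all $C^j$ norms of $u$ stay bounded.

The first formula below is from \cite{Streets}. We write $\tf$ for the traceless Hessian.

\begin{lemma} \label{evolution}
Along (\ref{conformal}),
\begin{align*}
\frac{d}{dt} a^2 &= - \int_M \left( w^2 + 2 |\tf K|^2 \right) dV, \\
\frac{d}{dt} \LL &= - \frac12 N + \frac12 \int_M (K - k) w\, dV.
\end{align*}
\end{lemma}

\begin{proof}
We have $u_t = \frac12 (\gD K + w)$, which has mean zero, and $K e^{2u} = k - \gD_h u$. Hence $\frac{d}{dt} \LL = \int K u_t\, dV$, which is the second formula. Also $K_t = - \gD u_t - 2 K u_t$, so
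\begin{align*}
\frac{d}{dt} a^2 = - 2 \int_M (\gD K + K^2) u_t\, dV = - \int_M w (w + \gD K)\, dV.
\end{align*}
By the Bochner formula, $\int w \gD K = \int ( (\gD K)^2 - 2 K |\N K|^2 ) = 2 \int |\tf K|^2$.
\end{proof}

The next inequality says that if $K$ is close to $\pm 1$ and varies slowly, then it has essentially one sign. The proof applies the Heintze--Karcher method \cite{HK} to a minimizer of a prescribed curvature functional, a $\mu$-bubble in the language of Gromov \cite{Gromov}. We write $K_\pm = \max\{\pm K, 0\}$.

\begin{prop} \label{sign}
Let $g$ be a metric of any volume on $M$, and let $X = \int_M (|K| - 1)^2 dV$. Then
\begin{align*}
\min \left\{ \int_M K_+\, dV, \int_M K_-\, dV \right\} \leq 14 X + 5 N.
\end{align*}
\end{prop}

\begin{proof}
Let $\eta = \min\{K_-, 1\}$, and for sets of finite perimeter define
\begin{align*}
\mathcal A(\Omega) = \Per(\Omega) + \int_\Omega \eta\, dV + \int_{M \setminus \Omega} K_+\, dV.
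\end{align*}
Up to a constant this is $\Per(\Omega) - \int_\Omega H\, dV$, with $H = \max\{K, -1\}$. A minimizer $\Omega$ exists by compactness in $BV$. In isothermal coordinates it almost minimizes the Euclidean perimeter, so its boundary is a possibly empty $C^{1,\alpha}$ embedded curve \cite{Tamanini}. By the Euler--Lagrange equation $\del \Omega$ is $C^2$ and has geodesic curvature $H$.

Average $\mathcal A(\{K > \tau\})$ against the probability measure $(1 - |\tau|)_+ d\tau$. A point with $K \neq 0$ contributes to one of the two area integrals with probability $\frac12 (1 - |K|)_+^2$. The coarea formula therefore gives
\begin{align} \label{Abound}
\mathcal A(\Omega) \leq \int_M (1 - |K|)_+ |\N K|\, dV + \tfrac12 X \leq X + \tfrac12 N.
\end{align}
We will use the elementary inequality
\begin{align} \label{elementary}
x \leq \tfrac54 \min\{x, 1\} + (x - 1)^2, \qquad x \geq 0.
\end{align}
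If $\Omega = M$, it yields $\int K_- \leq \frac54 \mathcal A(\Omega) + X$, and we are done.

Suppose $\Omega \neq M$. We claim that
\begin{align} \label{volume}
\Vol(\Omega) \leq \tfrac92 \Per(\Omega) + 8 \int_\Omega \eta\, dV + 2 X.
\end{align}
We may assume that $\Omega$ is nonempty, so that $\del \Omega$ is nonempty too. Follow an inward normal geodesic from $\del \Omega$ up to its cut distance $R$. Along it the Jacobian $J \geq 0$ of the normal exponential map satisfies
\begin{align*}
J'' = - K J, \qquad J(0) = 1, \qquad J'(0) = - H \leq 1.
\end{align*}
Put $\zeta = \frac12 (|K| - 1)^2 + 2 \eta \geq 0$. Then $\zeta \geq \frac12 - K$, since the difference is $\frac12 K^2$ for $K \geq -1$ and $\frac12 (K + 2)^2$ for $K \leq -1$. Thus $U(r) = \int_0^r J$ satisfies
\begin{align*}
U'' + \tfrac12 U \leq b := 1 + \int_0^R \zeta J\, dr.
\end{align*}
Multiplying by $U' \geq 0$ and integrating gives $U^2 \leq 2 + 4 b U$. As $b \geq 1$, this forces
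\begin{align*}
U(R) \leq 4 b + \tfrac12 = \tfrac92 + 4 \int_0^R \zeta J\, dr.
\end{align*}
These geodesic segments sweep out $\Omega$ exactly once, up to a null set, so integration over $\del \Omega$ proves (\ref{volume}). Now (\ref{elementary}) and (\ref{volume}) give
\begin{align*}
\int_M K_+\, dV \leq \int_{M \setminus \Omega} K_+\, dV + \tfrac54 \Vol(\Omega) + X \leq 10 \mathcal A(\Omega) + \tfrac72 X,
\end{align*}
and (\ref{Abound}) finishes the proof.
\end{proof}

\begin{lemma} \label{gradient}
Let $g$ be a nonflat unit volume metric, and put $S = a^{-1} \int_M w^2 dV$. Then
\begin{align*}
a \Ca(g) \leq 2 a^2 (a - |k|) \leq 140 (N + S).
\end{align*}
\end{lemma}

\begin{proof}
The first inequality holds because $|k| \leq a$. For the second we work with the rescaled metric $ag$, whose quantities we mark with a tilde. Thus $\tilde K = K/a$ and $\tilde w := \tilde \gD \tilde K + \tilde K^2 - 1 = w/a^2$. Also $\tilde N = N/a^2$ and $\|\tilde w\|_{L^2}^2 = S/a^2$. Testing $\tilde w$ against $|\tilde K| - 1$ gives
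\begin{align*}
\tilde X \leq \int_M (|\tilde K| - 1)^2 (|\tilde K| + 1)\, d\tilde V = \int_M \left( \sgn(\tilde K) |\N \tilde K|^2 + (|\tilde K| - 1) \tilde w \right) d\tilde V,
\end{align*}
and so $\tilde X \leq 2 \tilde N + \|\tilde w\|_{L^2}^2$. On the other hand,
\begin{align*}
2 (a \pm k) = \int_M (\tilde K \pm 1)^2 d\tilde V = \tilde X + 4 \int_M \tilde K_\pm\, d\tilde V.
\end{align*}
By Proposition \ref{sign}, $2 (a - |k|) \leq 57 \tilde X + 20 \tilde N \leq 140 (N + S)/a^2$.
\end{proof}

We also need the coercivity of $\LL$. If $M = S^2$, let $x$ be an isometry from $(M, 4\pi h)$ to the unit sphere of $\mathbb R^3$, and let $z = \int_M x\, dV_g$ be the center of mass. By Hersch's lemma \cite{Hersch}, $h$ can be chosen so that $z = 0$. On every other surface we set $z = 0$. Then in all cases
\begin{align} \label{coercive}
\LL(g) \geq \frac16 \int_M |\N u|_h^2\, dV_h + \pi \log (1 - |z|^2).
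\end{align}
If $\chi \leq 0$, this holds because $\int u\, dV_h \leq 0$ by Jensen's inequality. On $S^2$ it is a restatement of the inequality of Chang and Gui \cite{CG}: for the round probability measure $d\sigma$ on the unit sphere and $u \in H^1$,
\begin{align*}
\frac23 \int |\N u|^2 d\sigma + 2 \int u\, d\sigma \geq \frac12 \log \left[ \Big( \int e^{2u} d\sigma \Big)^2 - \Big| \int x e^{2u} d\sigma \Big|^2 \right].
\end{align*}
On $\mathbb{RP}^2$ it follows by lifting to $S^2$, where the lifted metric has $z = 0$.

\begin{proof}[Proof of Theorem \ref{monotone}]
The first assertion follows from (\ref{coercive}) with $z = 0$. By Lemmas \ref{evolution} and \ref{gradient},
\begin{align*}
\frac{d}{dt} \LL \leq - \frac12 N + \frac12 \sqrt{a \Ca \cdot S} \leq - \frac12 N + \frac{a \Ca}{560} + 35 S \leq - \frac14 N + 36 S.
\end{align*}
Lemma \ref{evolution} also gives $\frac{d}{dt} a \leq - \frac12 S$. Therefore
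\begin{align*}
\frac{d}{dt} \WW \leq - \frac14 (N + S) \leq - \frac{1}{280} a^2 (a - |k|) \leq - \frac{a \Ca}{560} \leq - \frac{\Ca^{3/2}}{560}.
\end{align*}
A flat metric is stationary and has $\WW = 0$. Since $\Ca$ is nonincreasing, the last assertion follows by integration.
\end{proof}

\section{Proof of Theorem \ref{convergence}}

In this section Sobolev norms of $u$ are taken with respect to $h$. Let $\Pi$ be the $L^2(h)$ projection onto the eigenspaces of $-\gD_h$ with eigenvalue less than $\mu$. Its range consists of the constants, together with the components of $x$ if $M = S^2$. The $H^2$ bound in the next lemma is the standard one from the study of the Calabi flow (compare \cite[\S 5]{Chen}).

\begin{lemma} \label{apriori}
Let $g = e^{2u} h$ have unit volume and $\WW(g) \leq B$. The following hold, with $C$ depending only on $B$ and the conformal class.
\begin{enumerate}
\item If $|z| \leq \frac12$, then $\|u\|_{H^2} \leq C$.
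\item If $z = 0$, then $\|u\|_{H^2}^2 \leq C \Ca(g)$.
\item $\LL(g) \leq C \Ca(g)$ and $\Ca(g) \leq C N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{coercive}), $\|\N u\|_{L^2} \leq C$. Trudinger's inequality and the volume constraint then bound the mean of $u$, and bound $e^{|u|}$ in every $L^p$. Since $\|K e^u\|_{L^2(h)} = a \leq C$, the function $\gD_h u = k - (K e^u) e^u$ is bounded in $L^{3/2}$. So $u$ is bounded in $C^0$, and then in $H^2$.

(2) We have $\Pi (e^{2u} - 1) = 0$, and hence
\begin{align*}
2 \Pi u &= - \Pi (e^{2u} - 1 - 2u), \\
(\gD_h + 2k) u &= - (K - k) e^{2u} - k (e^{2u} - 1 - 2u).
\end{align*}
As $\gD_h + 2k$ is invertible on the kernel of $\Pi$, we obtain
\begin{align*}
\|u\|_{H^2} \leq C \Ca(g)^{1/2} + C \|u\|_{C^0} \|u\|_{L^2}.
\end{align*}
This proves (2) when $\|u\|_{C^0}$ is small. Otherwise $\Ca(g)$ is bounded below, and (2) follows from (1). Indeed, a sequence with $\Ca \to 0$ subconverges, weakly in $H^2$ and uniformly, to a constant curvature metric with unit volume and $z = 0$. The only such metric is $h$.

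(3) Choose $h$ so that $z = 0$. Since $2 \int u\, dV_h = - \int (e^{2u} - 1 - 2u)\, dV_h$, we have $\LL \leq C \|u\|_{H^2}^2$, and (2) applies. The second inequality is the Poincar\'e inequality for $g$, which is uniformly equivalent to $h$ by (1).
\end{proof}

\begin{lemma} \label{rate}
Let $e^{2u} h$ be a unit volume solution to (\ref{conformal}) on $[0, \infty)$. Suppose that for some $\gamma > 0$ and $0 < \lambda \leq 1$,
\begin{align} \label{decay}
\|u(t)\|_{H^j} \leq C_j \lambda e^{-\gamma t} \qquad \text{for all } j \text{ and } t.
\end{align}
Then (\ref{decay}) holds with $\gamma$ replaced by $\omega$, and with new constants depending only on $h$, $\gamma$ and the old constants.
\end{lemma}

\begin{proof}
Write the flow as
\begin{align*}
u_t = \gD_g (K - k) + k (K - k) + \tfrac12 \left( (K - k)^2 - \Ca \right).
\end{align*}
To first order $K - k = - (\gD_h + 2k) u$. Thus (\ref{decay}) gives
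\begin{align} \label{linear}
u_t = - P u + Q, \qquad P = (\gD_h + k)(\gD_h + 2k), \qquad \|Q\|_{H^j} \leq C_j' \lambda^2 e^{-2 \gamma t}.
\end{align}
Suppose $\gamma < \omega$, and let $\gamma' = \min\{\frac32 \gamma, \omega\}$. On the kernel of $\Pi$ we have $P \geq \omega$, so Duhamel's formula bounds $(1 - \Pi) u$ in each $H^j$ by a multiple of $\lambda e^{-\gamma' t}$. The mean of $u$ is $O(\lambda^2 e^{-2\gamma t})$ by the volume constraint. On $S^2$ the components of $x$ lie in the kernel of $P$, and $u \to 0$, so
\begin{align*}
\int_M u x\, dV_h = - \int_t^\infty \int_M Q x\, dV_h\, d\tau = O(\lambda^2 e^{-2 \gamma t}).
\end{align*}
Hence (\ref{decay}) holds with $\gamma'$. Finitely many repetitions reach $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convergence}]
Let $g(t)$, $0 \leq t < T$, be the maximal solution to (\ref{conformal}). By Theorem \ref{monotone}, Lemma \ref{apriori} applies at all times with any $B \geq \WW(g_0)$.

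\emph{Step 1: Decay of the energy.} By Lemma \ref{evolution} and Lemma \ref{apriori}(3),
\begin{align*}
\frac{d}{dt} \LL \leq - \frac14 N + C_0 \|w\|_{L^2}^2, \qquad \frac{d}{dt} \Ca \leq - \|w\|_{L^2}^2.
\end{align*}
So $Z = \LL + (C_0 + 1) \Ca$ satisfies $Z' \leq - \frac14 N - \|w\|_{L^2}^2$. Using Lemma \ref{apriori}(3) again, we get $Z' \leq - 2 \delta Z$ for some $\delta > 0$, and
\begin{align} \label{energydecay}
\Ca(g(t)) + \int_t^T \left( N + \|w\|_{L^2}^2 \right) d\tau \leq C \Ca(g_0) e^{-2 \delta t}.
\end{align}
Here $C$ and $\delta$ depend only on $B$ and the conformal class.

\emph{Step 2: An $H^2$ bound.} If $M \neq S^2$, then $u$ is bounded in $H^2$ by Lemma \ref{apriori}(1). On $S^2$ we must control the center of mass. As in \cite[\S 4]{Chen}, we use the conformal invariance of the Dirichlet integral. For any fixed $h$ it gives
\begin{align*}
|z'| = \left| \int_M \left( x w - \langle \N x, \N K \rangle \right) dV \right| \leq \|w\|_{L^2} + \sqrt{8 \pi N}.
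\end{align*}
The right side does not depend on $h$. It is integrable on $[0, T)$, by (\ref{energydecay}) and the Cauchy--Schwarz inequality on unit intervals. Choose $t_0 < T$ so that its integral over $[t_0, T)$ is at most $\frac12$, and then choose $h$ so that $z(t_0) = 0$. Then $|z| \leq \frac12$ on $[t_0, T)$, and again $u$ is bounded in $H^2$ on $[0, T)$.

\emph{Step 3: Higher derivatives.} Fix $j \geq 2$ and let $n = 2j + 2$. From $K = e^{-2u}(k - \gD_h u)$ we find
\begin{align*}
\gD_h^{j-1} u_t = - e^{-4u} \gD_h^{j+1} u + R.
\end{align*}
Here $R$ is a linear combination of contractions $e^{-4u} \N^{i_1} u * \dots * \N^{i_p} u$, with $1 \leq i_l < n$ and $\sum i_l \leq n$. For $1 \leq i < n$, Sobolev embedding and interpolation between $H^2$ and $H^n$ give
\begin{align*}
\|\N^i u\|_{L^{2n/i}} \leq C \|u\|_{H^{i + 1 - i/n}} \leq C \|u\|_{H^n}^{\theta_i}, \qquad \theta_i = \frac{(i - 1 - i/n)_+}{n - 2} < \frac{i}{n}.
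\end{align*}
By H\"older's inequality, $\|R\|_{L^2} \leq C (1 + \|\gD_h^{j+1} u\|_{L^2})^\theta$ for some $\theta < 1$. Therefore
\begin{align*}
\frac{d}{dt} \|\gD_h^j u\|_{L^2}^2 &= 2 \int_M \gD_h^{j+1} u\; \gD_h^{j-1} u_t\, dV_h \\
&\leq C - c \|\gD_h^{j+1} u\|_{L^2}^2 \leq C - c' \|\gD_h^j u\|_{L^2}^2.
\end{align*}
Thus every $H^j$ norm of $u$ is bounded on $[0, T)$, in terms of $h$, the $H^2$ bound, and Sobolev norms of $u(0)$. In particular $T = \infty$.

\emph{Step 4: Convergence.} Interpolating between (\ref{energydecay}) and Step 3 shows that $K - k$, and hence $u_t$, is $O(e^{-\delta t/2})$ in every $H^j$. So $g(t)$ converges smoothly at this rate to a metric of constant curvature, which we now take as $h$. By Lemma \ref{rate}, $u = O(e^{-\omega t})$ in every $C^j$.

The vector field $\N K$ decays at the same rate. Hence the maps $\phi_t$ of (\ref{conformal}) and their inverses are bounded in every $C^j$, and $\phi_t$ converges at this rate to a diffeomorphism $\phi_\infty$. The solution $\phi_t^* g(t)$ to (\ref{vnflow}) therefore converges as claimed to $g_\infty = \phi_\infty^* h$.

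\emph{Step 5: Optimality.} Let $-\gD_h \xi = \mu \xi$ with $\|\xi\|_{L^2(h)} = 1$. Take $u(0) = \epsilon \xi + c_\epsilon$, where the constant $c_\epsilon$ normalizes the volume. On $S^2$ the function $\xi$ is even under the antipodal map, so $u(t)$ is even and $z \equiv 0$. In all cases, then, the bounds of Steps 1 and 3 are uniform for small $\epsilon$.

Since $\Ca(g_0) \leq C \epsilon^2$, Lemma \ref{apriori}(2) and (\ref{energydecay}) give $\|u\|_{H^2} \leq C \epsilon e^{-\delta t}$. By interpolation, (\ref{decay}) holds with $\lambda = \epsilon^{3/4}$ and $\gamma = \frac34 \delta$. By Lemma \ref{rate}, the remainder in (\ref{linear}) satisfies $\|Q\|_{L^2} \leq C \epsilon^{3/2} e^{-2 \omega t}$. As $P \xi = \omega \xi$,
\begin{align*}
e^{\omega t} \int_M u \xi\, dV_h = \epsilon + \int_0^t e^{\omega \tau} \int_M Q \xi\, dV_h\, d\tau \geq \epsilon - C \epsilon^{3/2}.
\end{align*}
For small $\epsilon$, Lemma \ref{apriori}(2) now gives $\Ca(g(t))^{1/2} \geq c e^{-\omega t}$.
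\end{proof}

\section{Proof of Theorem \ref{uniform}}

By Theorem \ref{monotone}, it is enough to bound $\LL$ by $a - |k|$ when the latter is small. The difficulty is that the constant in Lemma \ref{apriori} depends on the conformal class. The following proposition removes this dependence. The integration by parts in its third step is of the type used by Bernis \cite{Bernis} for thin film equations.

\begin{prop} \label{hyperbolic}
There are absolute constants $\epsilon_0, C > 0$ with the following property. Let $h$ be a metric of curvature $-1$ on $M$, and let $g = e^{2u} h$ have any volume. If $Y = \int_M (K + 1)^2 dV_g \leq \epsilon_0$, then
\begin{align*}
\int_M \left( |\N u|_h^2 + e^{2u} - 1 - 2u \right) dV_h \leq C Y.
\end{align*}
\end{prop}

\begin{proof}
Passing to a double cover, we may assume that $M$ is orientable. All constants below are absolute, and integrals over subsets of $M$ are taken with respect to $h$. With $f = K + 1$ we have
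\begin{align} \label{liouville}
- \gD_h u = F := 1 - e^{2u} + f e^{2u}.
\end{align}

\emph{Step 1: Truncation.} Let $v = \min\{u, 1\}$ and $I = \int_M v (e^{2u} - 1)$. One checks that both $v^2 e^{2u}$ and $e^{2u} - 1 - 2u$ are at most $2 v (e^{2u} - 1)$. Testing (\ref{liouville}) against $v$ gives
\begin{align*}
\int_{\{u < 1\}} |\N u|^2 + I \leq \sqrt{2 I Y},
\end{align*}
so $I \leq 2Y$ and $\int_{\{u < 1\}} |\N u|^2 \leq 2Y$. It follows that
\begin{align} \label{small}
\int_M (e^{2u} - 1 - 2u) \leq 4Y, \qquad \int_{\{u > 1\}} e^{2u} \leq 4Y, \qquad \int_{\{u > 1\}} |F| \leq 6Y.
\end{align}
Testing against $\min\{(u - \tau)_+, 1\}$ for $\tau \geq 1$ shows that $\int_{\{\tau < u < \tau + 1\}} |\N u|^2 \leq 6Y$. Hence, for all $m \in \mathbb R$ and $j \geq 1$,
\begin{align} \label{levels}
\int_{\{u \leq j\}} |\N u|^2 + \int_{\{|u - m| \leq j\}} |\N u|^2 \leq C j Y.
\end{align}
It remains to bound the Dirichlet integral where $u$ is large.

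\emph{Step 2: Local oscillation.} Fix $p \in M$, and let $r = \min\{\inj_h(p), 1\}$ and $D = B_h(p, r)$. The metric $r^{-2} h$ on $D$ is uniformly smoothly equivalent to that of the unit disc. Let $m$ be a median of $u$ on $D$. Apply Trudinger's inequality to the truncation of $u - m$ at $\pm j$. By (\ref{levels}), the set $\{|u - m| \geq j\}$ fills at most a fraction $C e^{-cj/Y}$ of $D$. For small $\epsilon_0$, therefore, $e^{|u - m|}$ is bounded in $L^6(D, r^{-2} h)$.

By (\ref{small}), $r^2 e^{2m} \leq C \Vol_g(D) \leq C$, so $r e^u$ is bounded in the same space. Since $r e^u f$ is bounded in $L^2(D, r^{-2} h)$, the function
\begin{align*}
r^2 F = r^2 - (r e^u)^2 + (r e^u f)(r e^u)
\end{align*}
is bounded in $L^{3/2}(D, r^{-2} h)$. Elliptic estimates give
\begin{align} \label{osc}
|u - m| \leq C \qquad \text{on } B_h(p, r/2).
\end{align}
Where $r$ is bounded below, the first inequality in (\ref{small}) bounds $|m|$, and hence $|u(p)|$.

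\emph{Step 3: Collars.} We use the collar theorem \cite[Theorems 4.1.1 and 4.1.6]{Buser} in the following form. The simple closed geodesics of length $\ell \leq 1$ have disjoint collars $[-\Lambda, \Lambda] \times \mathbb R/\mathbb Z$, with $\Lambda = \Lambda(\ell) > 1$, on which
\begin{align*}
h = \rho(y)^2 (dy^2 + d\theta^2), \qquad \rho = \frac{\ell}{\cos \ell y}, \qquad |\rho'| \leq \rho^2.
\end{align*}
On the collars, $\rho$ is bounded and the injectivity radius is comparable to $\rho$. Outside their inner parts $\{|y| < \Lambda - 1\}$, the injectivity radius is bounded below.

Let $\beta(y)$ and $\sigma(y)$ be the averages in $\theta$ of $u$ and $|f|$. By Step 2 there is a constant $C_1$ such that $|u - \beta| \leq C_1$ on the collars and $|u| \leq C_1$ outside the inner parts. Put $b = C_1 + 1$. A circle on which $\beta > b$ lies in an inner part and in $\{u > 1\}$. Summing over all collars, we get from (\ref{small}) and (\ref{levels}) that
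\begin{align} \label{sums}
\sum \left( \int_{\{\beta \leq b\}} \beta'^2 dy + \int_{\{\beta > b\}} \rho^2 e^{2 \beta} dy + \int \rho^2 e^{2 \beta} \sigma^2 dy \right) \leq C Y.
\end{align}

Averaging (\ref{liouville}) in $\theta$ gives $\beta'' \leq \rho^2 ( C e^{2 \beta} (1 + \sigma) - 1 )$. Set
\begin{align*}
G = \beta'^3 e^{-2 \beta} \rho^{-2}, \qquad q = \beta'^2 e^{-\beta} \rho^{-1}.
\end{align*}
Then
\begin{align*}
G' &\leq C \beta'^2 (1 + \sigma) - 3 \beta'^2 e^{-2 \beta} - 2 q^2 + 2 q |\beta'| e^{-\beta} \\
&\leq C \beta'^2 (1 + \sigma) - q^2.
\end{align*}
Since $\beta'^2 = q \rho e^\beta$, Young's inequality yields
\begin{align} \label{ode}
G' + \tfrac12 q^2 \leq C \left( \beta'^2 \mathbf 1_{\{\beta \leq b\}} + \rho^2 e^{2 \beta} \mathbf 1_{\{\beta > b\}} + \rho^2 e^{2 \beta} \sigma^2 \right).
\end{align}
In each of the two end intervals $\Lambda - 1 \leq |y| \leq \Lambda$, choose a point $y_\pm$ at which $\beta'^2$ is at most its integral over that interval. At these points $e^{-2\beta} \rho^{-2} \leq C$. By (\ref{sums}), $\sum \beta'(y_\pm)^2 \leq CY \leq C$, and so $\sum |G(y_\pm)| \leq CY$. Integrating (\ref{ode}) from $y_-$ to $y_+$ gives $\sum \int_{\{\beta > b\}} q^2 dy \leq CY$. By (\ref{sums}) and the Cauchy--Schwarz inequality,
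\begin{align} \label{slope}
\sum \int_{\{\beta > b\}} \beta'^2 dy = \sum \int_{\{\beta > b\}} q \rho e^\beta dy \leq C Y.
\end{align}

\emph{Step 4: Conclusion.} Let $\psi$ be the Lipschitz function equal to $(\beta - b)_+$ on the collars and to zero elsewhere. Then $|(u - b)_+ - \psi| \leq C_1 \mathbf 1_{\{u > 1\}}$. By (\ref{liouville}) and (\ref{small}),
\begin{align*}
\int_{\{u > b\}} |\N u|^2 = \int_M (u - b)_+ F \leq \int_M \psi F + 6 C_1 Y = \sum \int_{\{\beta > b\}} \beta'^2 dy + 6 C_1 Y.
\end{align*}
Combining this with (\ref{slope}), (\ref{levels}) and (\ref{small}) proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uniform}]
We claim that there are absolute constants $\epsilon_1, C > 0$ such that every unit volume metric with $\chi \neq 0$ satisfies
\begin{align} \label{stability}
a - |k| \leq \epsilon_1 \quad \Longrightarrow \quad \WW \leq C (a - |k|).
\end{align}
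If $\chi < 0$, apply Proposition \ref{hyperbolic} to $|k| g = e^{2u} |k| h$. For $\epsilon_1 \leq 1$ we have $Y = \Ca(g)/|k| \leq 3 (a - |k|)$, and the left side of the conclusion is $2 \LL(g)$. This proves (\ref{stability}).

If $\chi > 0$, there are only two conformal classes up to diffeomorphism, those of $S^2$ and $\mathbb{RP}^2$. By Lemma \ref{apriori}(3), there is an absolute constant $C$ such that $\WW \leq C (a - |k|)$ whenever $\WW \leq 1$. Take $\epsilon_1 < 1/C$, and suppose that some metric has $a - |k| \leq \epsilon_1$ and $\WW > 1$. By Theorem \ref{convergence}, the flow starting there reaches $\WW = 1$. Since $a$ is nonincreasing, at that time $1 \leq C \epsilon_1$, a contradiction. This proves (\ref{stability}) in this case too.

By (\ref{stability}), $a - |k| \geq c \min\{\WW, 1\}$ for every metric. As $a^2 \geq 4 \pi^2 \chi^2$, Theorem \ref{monotone} gives the stated differential inequality. To integrate it, let $\Psi(r) = \log r$ for $r \leq 1$ and $\Psi(r) = r - 1$ for $r \geq 1$. Then $\frac{d}{dt} \Psi(\WW) \leq - c \chi^2$ while $\WW > 0$, and $\log r \leq \Psi(r) \leq r$.
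\end{proof}

\section{Proof of Theorem \ref{waiting}}

\begin{proof}
The unit volume rotationally symmetric metrics on $S^2$ are those of the form
\begin{align*}
g = \varphi(x)^{-1} dx^2 + \varphi(x)\, d\theta^2, \qquad x \in [0, 1], \quad \theta \in \mathbb R/\mathbb Z,
\end{align*}
where $\varphi$ is smooth, is positive on $(0,1)$, vanishes at the endpoints, and has $\varphi'(0) = - \varphi'(1) = 4 \pi$. For these metrics $dV = dx\, d\theta$ and
\begin{align*}
K = - \tfrac12 \varphi'', \qquad \gD K = (\varphi K')', \qquad 2 |\tf K|^2 = (\varphi K'')^2.
\end{align*}
The round metric has $\varphi_* = 4 \pi x (1 - x)$. Let $g_j$ correspond to
\begin{align*}
\varphi_j = \frac{j (2x - 1)^2 + 1}{j + 1}\, \varphi_*.
\end{align*}
The curvatures of the $g_j$ are uniformly bounded. The circle $x = \frac12$ bisects the volume and has length tending to zero, so no subsequence of the $g_j$ is uniformly equivalent to round metrics. By Lemma \ref{apriori}(1), $\WW(g_j) \to \infty$. The flow preserves the symmetry and the bound on $a$. Constants below are independent of $j$ and $t$.

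We first bound the speed at which $\LL$ can fall. Integrating by parts in two ways, we have
\begin{align*}
N &= \int_0^1 K^3 dx - k a^2 - \int_0^1 K w\, dx, \\
N &= - \int_0^1 K^3 dx + 2 \pi \left( K(0)^2 + K(1)^2 \right) - \int_0^1 K \varphi K'' dx.
\end{align*}
Since $|\varphi'(x) - 4 \pi| \leq 2 a \sqrt x$, we have $\varphi \geq 2 \pi x$ on a fixed interval $[0, x_0]$. Let $\zeta$ be a fixed cutoff function supported in $[0, x_0)$ and equal to $1$ near $0$. Then
\begin{align*}
K(0) = \int_0^1 x (\zeta K)'' dx = \int_0^1 \left( x \zeta K'' + \left( x \zeta'' - 2 (x \zeta')' \right) K \right) dx.
\end{align*}
Thus $|K(0)| \leq C (1 + \|\varphi K''\|_{L^2})$, and likewise for $K(1)$. Adding the two formulas for $N$ and using Lemma \ref{evolution}, we obtain
\begin{align*}
- \frac{d}{dt} \LL \leq C \left( 1 + \|w\|_{L^2}^2 + \|\varphi K''\|_{L^2}^2 \right) = C \left( 1 - \frac{d}{dt} a^2 \right).
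\end{align*}
Hence
\begin{align} \label{slow}
\LL(g(t)) \geq \LL(g_j) - C (1 + t).
\end{align}

Next we show that $\LL \leq C$ for every symmetric metric with $\Ca \leq 1$. Put $d = \min\{x, 1 - x\}$. Then $|\varphi' - \varphi_*'| \leq 2 \sqrt d$, so $|\varphi - \varphi_*| \leq \frac43 d^{3/2}$, while $\varphi_* \geq 2 \pi d$. It follows that $\varphi$ is comparable to $\varphi_*$ and that $|\varphi^{-1} - \varphi_*^{-1}| \leq C d^{-1/2}$. The conformal coordinates $y = \int_{1/2}^x \varphi^{-1}$ and $y_* = \int_{1/2}^x \varphi_*^{-1}$ therefore differ by a bounded amount. Now $g = \varphi (dy^2 + d\theta^2)$ and $\varphi_* = \pi \sech^2 (2 \pi y_*)$. So the conformal factor $u$ of $g$ with respect to the round metric $h = \pi \sech^2(2 \pi y)(dy^2 + d\theta^2)$ is bounded. Then $\int |\N u|_h^2\, dV_h = \int u (K e^{2u} - k)\, dV_h \leq C$, and $\LL \leq C$.

By (\ref{slow}), $\Ca(g(t)) \leq 1$ forces $t \geq c \LL(g_j) - C$. Since $\WW(g_j) - \LL(g_j)$ is bounded, the theorem follows after decreasing $c$ and discarding finitely many $j$.
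\end{proof}

\section{Further Questions}

We have not tried to optimize the constant $80$ in the definition of $\WW$, and we do not know its least admissible value. When $\chi = 0$, Theorem \ref{monotone} gives an algebraic decay rate which is uniform in the conformal class, and one may ask for the best such rate. Finally, the gradient flow of $\EE$ restricted to a conformal class is, up to a constant factor, $\del_t g = w g$. It lacks the term $\gD K$ in (\ref{conformal}) which drives our argument, and it would be interesting to know whether it also converges from arbitrary initial data.

\end{document}
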